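\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\n}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}

\title{\bf Uniqueness, exponential ergodicity and product form for reflecting diffusions with inert drift}
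\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reflecting diffusion with inert drift is pushed by a vector built up from its boundary local time. We study such processes in bounded Lipschitz domains, with bounded measurable coefficients. Once the conserved components of the drift are fixed, there is at most one stationary distribution, whatever the vector field that feeds the drift. Under an explicit condition on this field, the stationary distribution exists and attracts every starting point at an exponential rate. The constant in the condition is optimal for Brownian motion in a $C^1$ domain. We also determine all stationary distributions of product form.
\end{abstract}

\section{Introduction}

Inert drift goes back to Knight \cite{K}, who let a Brownian particle transfer momentum to a heavy object through its local time. The model was developed by White \cite{W} and simulated in higher dimensions in \cite{BHP}. Bass, Burdzy, Chen and Hairer \cite{BBCH} found its stationary distribution in a smooth domain, and proved uniqueness when the diffusion matrix is the identity and the drift is fed by a symmetric positive definite matrix times the normal. They asked whether uniqueness holds for general coefficients, and whether this form of the drift is necessary for a product form. We answer both questions and prove exponential convergence to equilibrium.

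Brownian motion already shows what is new. Let $D\subset\R^d$ be a bounded smooth domain with inward unit normal $\n$, let $L$ be the boundary local time, and consider
\[
dX_t=dB_t+\n(X_t)\,dL_t+K_t\,dt,\qquad dK_t=\bv(X_t)\,dL_t .
\]
If $\bv=\Gamma\n$ with $\Gamma$ symmetric and positive definite, then by \cite{BBCH} the only stationary distribution is $c\,e^{-y\cdot\Gamma^{-1}y}\,dx\,dy$. We show that there is at most one stationary distribution for every bounded measurable $\bv$ whose essential range spans $\R^d$. It exists, and is approached exponentially fast, whenever $\bv\cdot\n$ is bounded below by a positive constant. It is a product measure exactly when $\bv=\Gamma\n$.

Our general model is
\begin{equation}\label{e:sde}
\begin{cases}
dX_t=A^{1/2}(X_t)\,dB_t+(\tfrac12\dv A+\bb)(X_t)\,dt+A\n(X_t)\,dL_t+K_t\,dt,\\
dK_t=\bv(X_t)\,dL_t+\bw(X_t)\,dt .
\end{cases}
\end{equation}
Throughout the paper, $D\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, $A$ is a symmetric Borel matrix function with $a_-I\le A\le a_+I$ for constants $a_\pm>0$, and $\bb,\bv,\bw$ are bounded Borel vector fields. In \cite{BBCH}, $D$ and $A$ are $C^2$, $\bw=0$, and $\bb=\frac12A\nabla\log\rho$ for a positive $C^2$ weight $\rho$. We normalize $L$ as in Section 5 of that paper, and we always refer to its arXiv version.

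Section \ref{s:exist} constructs $(X,K)$ by a Girsanov transform, following \cite{BBCH}. This gives a meaning to \eqref{e:sde} when $A$ is not differentiable.

Section \ref{s:irr} deals with uniqueness. Let $\V$ be the smallest subspace of $\R^d$ that contains almost every value of $\bv$ and of $\bw$. The component of $K$ orthogonal to $\V$ is conserved. Theorem \ref{T:unique} says, with no further hypothesis, that each set $\ol D\times(y+\V)$ carries at most one stationary distribution.

In Section \ref{s:exp} we prove existence and exponential ergodicity. Put
\begin{equation}\label{e:kappa}
\kappa_D=\sup\Big\{\essinf_{\partial D}F\cdot\n:\ F\in C^1(\R^d;\R^d),\ |F|\le1\Big\}.
\end{equation}
This number is positive for Lipschitz domains and equals $1$ for $C^1$ domains. Theorem \ref{T:exp} shows that if
\begin{equation}\label{e:cond}
\|\Gamma^{-1}\bv-\n\|_\infty<\kappa_D\sqrt{a_-/a_+}
\end{equation}
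for some symmetric positive definite $\Gamma$, then there is a unique stationary distribution $\pi$, and the law at time $t$ of the process started at $(x,y)$ is within $C(1+|y|^2)e^{-\lambda t}$ of $\pi$ in total variation. In particular this holds for $\bv=\Gamma\n$ and all $A$, $\bb$ and $\bw$.

Section \ref{s:prod} classifies the stationary product measures. By Theorem \ref{T:prod}, the second factor is always Gaussian and $\bv=\Gamma\n$, where $\Gamma$ is symmetric and nonnegative definite. If $\V=\R^d$, then $\Gamma$ is positive definite, as predicted in \cite{BBCH}. Theorem \ref{T:main} combines these results for $\bb=\frac12A\nabla\log\rho$ and $\bv=\Gamma\n$, and adds exponential decay in $L^2(\pi)$. It also corrects a formula in \cite{BBCH}: the measure $c\rho(x)e^{-y\cdot\Gamma^{-1}y}dx\,dy$ is stationary for $\bw=\frac12\Gamma\nabla\log\rho$, and for $\bw=0$ only if $\rho$ is constant (Remark \ref{R:rho}).

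Existence can fail for general $\bv$ (Remark \ref{R:sharp}), and we do not have a necessary and sufficient condition for it. Nor do we know the best constant in \eqref{e:cond} when $A$ is variable or $D$ has corners.

Exponential ergodicity is known for several related models. Banerjee and Brown \cite{BB} treat a one-dimensional system with viscosity, and Banerjee, Budhiraja and Estevez \cite{BBE} treat the inert drift Atlas model. Bena\"im and Gauthier \cite{BG} study self-repelling diffusions on a compact manifold. Closest to our setting, Chen, Grothaus and Pfohl \cite{CGP} obtain explicit $L^2$ rates for the version of the model in which a singular potential replaces reflection. We know of no earlier rate for \eqref{e:sde}. Duarte \cite{Du} adapted the uniqueness proof of \cite{BBCH} to spinning Brownian motion. From that proof we keep the idea of adding increments of $K$ in independent directions, but we replace its excursion theory by the spectral theorem.

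\section{Weak existence and time reversal}\label{s:exist}

In this section we define the process and list the facts about symmetric diffusions that we need. The letters $c$ and $C$ denote positive constants that do not depend on the starting point. We write $dS$ for surface measure and $|F|_*^2=F\cdot A^{-1}F$.

Let $(X,\P_x)$, $x\in\ol D$, be the conservative diffusion on $\ol D$ associated with the Dirichlet form
\[
\EE(f,g)=\frac12\int_DA\nabla f\cdot\nabla g\,dx,\qquad f,g\in W^{1,2}(D).
\]
Set $\EE_\alpha=\EE+\alpha\langle\cdot,\cdot\rangle_{L^2}$. Sobolev functions are taken quasi-continuous, so they agree a.e.\ on $\partial D$ with their traces. The process $X$ has a continuous symmetric transition density with
\begin{equation}\label{e:hk}
C^{-1}t^{-d/2}e^{-C|x-x'|^2/t}\le p_t(x,x')\le Ct^{-d/2}e^{-|x-x'|^2/(Ct)},\qquad t\le1;
\end{equation}
see \cite[Chapter 3]{GS} or \cite[Section 2.1]{CF}. Hence $\int_{\partial D}p_t(x,\cdot)\,dS\le Ct^{-1/2}$ for $t\le1$, and the additive functional $L$ with Revuz measure $\frac12dS$ is defined under every $\P_x$. Kac's moment formula gives $\E_xL_t^{2k}\le k!(Ct)^k$. So for some $c_0>0$,
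\begin{equation}\label{e:L}
\E_x\exp(c_0L_t^2/t)\le2,\qquad x\in\ol D,\ 0<t\le1 .
\end{equation}

Let $M$ be the martingale part in Fukushima's decomposition of the coordinate functions, so that $d\langle M^i,M^j\rangle_t=a_{ij}(X_t)\,dt$. As this bracket is bounded and $X_\eps$ has a density, $M$ is defined under every $\P_x$, as the limit of its increments over $[\eps,t]$. For $F\in L^2(D;\R^d)$ and $f\in W^{1,2}(D)$, put
\[
N^F_t=\int_0^t(A^{-1}F)(X_s)\cdot dM_s,\qquad M^f=N^{A\nabla f}.
\]
For a measure $\mu=f_1\,dx+\frac12f_2\,dS$ with $f_1\in L^1(D)$ and $f_2\in L^1(\partial D)$, put
\[
I^\mu_t=\int_0^tf_1(X_s)\,ds+\int_0^tf_2(X_s)\,dL_s .
\]

Let $\P=\int_D\P_x\,dx$. On $\FF_t$ this measure is invariant under the time reversal $r_t\omega(s)=\omega(t-s)$, and $I^\mu_t\circ r_t=I^\mu_t$ \cite{Fi}. The following identities hold $\P$-a.e., where $g$ ranges over the Lipschitz functions on $\ol D$:
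\begin{align}
&f(X_t)-f(X_0)=M^f_t+I^\mu_t&&\text{if }\EE(f,g)=-\mu(g)\text{ for all }g,\label{e:F}\\
&f(X_t)-f(X_0)=\tfrac12(M^f_t-M^f_t\circ r_t)&&\text{for every }f\in W^{1,2}(D),\label{e:LZ}\\
&N^F_t+N^F_t\circ r_t=-I^\mu_t&&\text{if }\textstyle\int_DF\cdot\nabla g\,dx=-\mu(g)\text{ for all }g.\label{e:R}
\end{align}
The first is \cite[Theorem 5.4.2 and Corollary 5.4.1]{FOT}. The second is the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT}. For the third, let $f\in W^{1,2}(D)$ solve $\EE_1(f,g)=\frac12\int_DF\cdot\nabla g\,dx$. By \cite[(1.4), (1.5) and Theorem 3.6]{CFKZ},
\[
-\tfrac12(N^F_t+N^F_t\circ r_t)=f(X_t)-f(X_0)-M^f_t-\int_0^tf(X_s)\,ds,
\]
and the right side equals $\frac12I^\mu_t$ by \eqref{e:F}.

Now let $\nu=\bw\,dx+\frac12\bv\,dS$, $Y_t=I^\nu_t$ and $K_t=y+Y_t$. Define
\[
G_t=\exp\Big(\int_0^tA^{-1}(X_s)(\bb(X_s)+K_s)\cdot dM_s-\tfrac12\Xi_t\Big),\qquad
\Xi_t=\int_0^t|\bb(X_s)+K_s|_*^2\,ds .
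\]

\begin{theorem}\label{T:exist}
For all $(x,y)\in\ol D\times\R^d$, $G$ is a $\P_x$-martingale. Under the measures $d\Q_{x,y}=G_t\,d\P_x$ on $\FF_t$, the pair $(X,K)$ is a strong Markov process. There is $t_0\in(0,\frac12]$ such that, for $t\le t_0$,
\begin{equation}\label{e:mom}
\E_xG_t^4\le Ce^{C|y|^2},\qquad\Q_{x,y}[L_t^2]\le C(t+t^2|y|^2),
\end{equation}
where $\Q_{x,y}[\,\cdot\,]$ denotes expectation.
\end{theorem}

\begin{proof}
For $t\le1$ we have $\Xi_t\le Ct(1+|y|^2+L_t^2)$. By \eqref{e:L}, there is $t_0$, independent of $(x,y)$, with $\E_xe^{28\Xi_{t_0}}\le Ce^{C|y|^2}$. Novikov's criterion shows that $G$ is a martingale on $[0,t_0]$. Since $G$ is a multiplicative functional of the strong Markov process $(X,K)$, it is a martingale on $[0,\infty)$, and the transformed process is strong Markov.

Next, $G_t^4$ is $e^{14\Xi_t}$ times the square root of an exponential local martingale. The Cauchy--Schwarz inequality gives the first bound in \eqref{e:mom}, and then $\Q_{x,y}[L_t^2]<\infty$.

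For a positive $\FF_t$-measurable $\Phi$, Jensen's inequality gives
\begin{equation}\label{e:ent}
\Q_{x,y}[\log(\Phi/G_t)]\le\log\E_x\Phi .
\end{equation}
Under $\Q_{x,y}$, the process $M_t-\int_0^t(\bb(X_s)+K_s)\,ds$ is a martingale, so $\Q_{x,y}[\log G_t]=\frac12\Q_{x,y}[\Xi_t]$. With $\Phi=\exp(c_0L_t^2/t)$ we get
\[
c_0t^{-1}\Q_{x,y}[L_t^2]\le\log2+Ct\big(1+|y|^2+\Q_{x,y}[L_t^2]\big).
\]
The second bound follows after decreasing $t_0$.
\end{proof}

We write $Q_t$ for the transition kernel of $(X,K)$ under $\Q$.

\begin{remark}
If $A$ is Lipschitz, \eqref{e:F} applied to the coordinates gives $dX=dM+\frac12\dv A\,dt+A\n\,dL$ under $\P_x$. Then $(X,K)$ is a weak solution of \eqref{e:sde} under $\Q_{x,y}$. Under the assumptions of \cite[Theorem 2.1]{BBCH}, it is the unique weak solution found there.
\end{remark}

\section{Irreducibility}\label{s:irr}

This section shows that any two starting points with the same conserved components can be coupled. We first exclude a trivial case by the condition
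\begin{equation}\label{e:N}
\text{there is no $\xi\in\R^d$ with $\xi\cdot\bv=0$ a.e.\ on $\partial D$ and $\xi\cdot\bw=1$ a.e.\ on $D$.}
\end{equation}
If \eqref{e:N} fails, then $\xi\cdot K_t=\xi\cdot K_0+t$, and no stationary distribution exists. We use the norm $\|\mu\|_{\TV}=\int d|\mu|$.

\begin{theorem}\label{T:couple}
Assume \eqref{e:N}. For every $R>0$ there are $T>0$ and $\delta\in(0,1)$ such that
\[
\|Q_t((x,y),\cdot)-Q_t((x',y'),\cdot)\|_{\TV}\le2-2\delta
\]
whenever $t\ge T$, $x,x'\in\ol D$, $|y|,|y'|\le R$ and $y-y'\in\V$.
\end{theorem}

\begin{proof}
We work under $\P_x$ until the last step. Let $Z_t=(Y_t,t)$, and identify $\V\times\R$ with $\R^n$. The plan is as follows. The symmetry of $X$ makes the law of $Z$ at an exponential time regular in the radial direction. Near a point $z\neq0$, the radial direction is that of $z$. So the sum of $n$ increments, localized near $n$ linearly independent points, is regular in all directions.

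\step{1} For $\xi\in\R^n$, let $\nu_\xi$ be the signed measure with $\xi\cdot Z=I^{\nu_\xi}$. By \eqref{e:N} and the definition of $\V$, we have $\nu_\xi\ne0$ for $\xi\ne0$. For a function $\chi$ on $\R^n$, define an operator on complex $L^2(D)$ by
\[
U[\chi]f(x)=\E_x\int_0^\infty e^{-t}\chi(Z_t)f(X_t)\,dt .
\]
Clearly $\|U[\chi]\|\le\sup|\chi|$. Since $\E_x|Z_t|^2\le C(1+t)^2$, the Cauchy--Schwarz inequality also gives
\begin{equation}\label{e:lin}
\|U[\chi]\|\le C\sup_z\frac{|\chi(z)|}{1+|z|}.
\end{equation}
Let $e_\xi(z)=e^{i\xi\cdot z}$. We claim that
\begin{equation}\label{e:radial}
\|U[(\xi\cdot z)\,e_\xi]\|\le\tfrac12\qquad\text{for all }\xi\in\R^n .
\end{equation}

Give complex $W^{1,2}(D)$ the Hermitian inner product $\EE_1$, and let $\jmath$ be its embedding into $L^2(D)$, so that $\|\jmath\|\le1$. By the trace theorem, the formula $\EE_1(T_\xi f,g)=\int f\bar g\,d\nu_\xi$ defines a bounded self-adjoint operator $T_\xi$, which is linear in $\xi$. For $f\in L^2(D)$, let $u=(1-iT_\xi)^{-1}\jmath^*f$. Then $\EE_1(u,g)=\int f\bar g\,dx+i\int u\bar g\,d\nu_\xi$, and \eqref{e:F} yields
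\[
d\big(e^{-t+i\xi\cdot Z_t}u(X_t)\big)=e^{-t+i\xi\cdot Z_t}\big(dM^u_t-f(X_t)\,dt\big).
\]
Taking expectations and letting $t\to\infty$, we find $u=U[e_\xi]f$ a.e. Hence
\[
U[e_{s\xi}]=\jmath\,(1-isT_\xi)^{-1}\jmath^*,\qquad s\in\R .
\]
Differentiation at $s=1$ gives $U[(\xi\cdot z)e_\xi]=\jmath\,T_\xi(1-iT_\xi)^{-2}\jmath^*$. Since $|\lambda|/(1+\lambda^2)\le\frac12$ for real $\lambda$, the spectral theorem proves \eqref{e:radial}.

\step{2} Consider the measure $\chi\mapsto\int_DU[\chi]1\,dx$ on $\R^n$. If its support were orthogonal to some $\xi\ne0$, then $\xi\cdot Z$ would vanish $\P$-a.e., and so $\nu_\xi=0$. Hence the support contains a basis $z_1,\dots,z_n$ of $\R^n$. Choose $c_1>0$ with $\max_j|\theta\cdot z_j|\ge2c_1$ for all unit vectors $\theta$. Choose $\chi_j\in C_c^\infty(B(z_j,c_1))$ with $0\le\chi_j\le1$ and $\chi_j(z_j)=1$.

Let $\xi\neq0$ and $\theta=\xi/|\xi|$. For some $j$ we have $|\theta\cdot z|\ge c_1$ on the support of $\chi_j$. Write $\chi_j(z)/(\theta\cdot z)=\int\psi(\eta)e_\eta(z)\,d\eta$. The derivatives of the left side are bounded uniformly in $\theta$, so $\int(1+|\eta|)|\psi(\eta)|\,d\eta\le C$. We have
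\[
|\xi|\,\chi_j(z)e_\xi(z)=\int\psi(\eta)\big[(\xi+\eta)\cdot z-\eta\cdot z\big]e_{\xi+\eta}(z)\,d\eta .
\]
Apply \eqref{e:radial} to the first term and \eqref{e:lin} to the second. This gives $\|U[\chi_je_\xi]\|\le C/|\xi|$. Therefore the operator
\[
W_\xi=\big(U[e_\xi]\,U[\chi_1e_\xi]\,U[e_\xi]\,U[\chi_2e_\xi]\cdots U[e_\xi]\,U[\chi_ne_\xi]\big)^{n+1}
\]
satisfies
\begin{equation}\label{e:decay}
\|W_\xi\|\le C(1+|\xi|)^{-n-1}.
\end{equation}
It is norm continuous in $\xi$, by \eqref{e:lin}. Also $W_01\ge c>0$, because $\int_DU[\chi_j]1\,dx>0$ and, by \eqref{e:hk}, $U[1]f\ge c\int_Df\,dx$ for $f\ge0$.

\step{3} We now find $s>0$ and balls $B_1,B_2\subset D$ and $B_3\subset\V$ such that
\begin{equation}\label{e:minor}
\P_x(X_s\in dx',\,Y_s\in dy)\ge c\,\one_{B_2}(x')\one_{B_3}(y)\,dx'\,dy,\qquad x\in B_1 .
\end{equation}
Here $dy$ is Lebesgue measure on $\V$, or the unit mass if $\V=\{0\}$.

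Let $\Pi_\xi f(x)=\E_x[e_\xi(Z_1)f(X_1)]$. By \eqref{e:hk}, $\Pi_\xi f(x)=\int_D\ell_{\xi,x}f$ for a bounded family $\ell_{\xi,x}$ in $L^2(D)$. This family is norm continuous in $(\xi,x)$. Indeed, the Cauchy--Schwarz inequality and \eqref{e:L} show that it is Lipschitz in $\xi$, and that replacing $Z_1$ by $Z_1-Z_\eps$ changes it by at most $C|\xi|\sqrt\eps$. After this replacement, it depends on $x$ only through $p_\eps(x,\cdot)$.

Time reversal gives $\int g\,\Pi_\xi f=\int f\,\Pi_\xi g$, so $\Pi_\xi f=\int_Df(x')\ell_{\xi,x'}\,dx'$ in $L^2(D)$. Thus $\Pi_\xi W_\xi\Pi_\xi$ has the continuous kernel
\[
k_\xi(x,x')=\int_D\ell_{\xi,x}\,W_\xi\ell_{\xi,x'},\qquad|k_\xi(x,x')|\le C(1+|\xi|)^{-n-1}.
\]

By the Markov property, $\Pi_\xi W_\xi\Pi_\xi f(x)=\int f(x')e_\xi(z)\,\mu_x(dx',dz)$, where $\mu_x$ is the following positive measure. Run $(X,Z)$ from $(x,0)$ for one unit of time, then for $2n(n+1)$ independent exponential times of mean one, then for one more unit. Weight every second exponential increment of $Z$ by the corresponding $\chi_j$, and record the final position. By Fourier inversion, $\mu_x$ has a density $k(x,x',z)\ge0$ that is jointly continuous. It is not identically zero, since $W_01\ge c$. Hence $k\ge c$ on a product $B_1\times B_2\times B_3\times I$, where $I$ is an open interval.

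The weights are at most one, and so is the density of a sum of independent exponential times of mean one. So for $F\ge0$ and $x\in B_1$,
\[
\int_0^\infty\E_xF(X_t,Y_t,t)\,dt\ge\mu_x(F)\ge c\int_{B_2\times B_3\times I}F .
\]
Take $F(x',y,t)=F_1(x',y)F_2(t)$ with $F_1$ bounded and continuous. Since $t\mapsto\E_xF_1(X_t,Y_t)$ is continuous, \eqref{e:minor} holds for every $s\in I$.

\step{4} Let $r$ be the radius of $B_3$, and let $\eta=\int_{B_2}\P_x(X_1\in B_1,\,Y_1\in\cdot)\,dx$. This measure is nonzero by \eqref{e:hk}. Use \eqref{e:minor} $m\ge2$ times, with one unit of time between consecutive uses. For $x\in B_1$, the law of $(X,Y)$ at time $ms+m-1$ then dominates
\[
c^m\one_{B_2}(x')\,g_m(y)\,dx'\,dy,\qquad g_m=\one_{B_3}^{*m}*\eta^{*(m-1)} .
\]
The function $g_m$ is continuous, and it is positive on an open ball $B(y_m,mr)$ in $\V$.

By \eqref{e:hk} and \eqref{e:L}, there is $R_0$ with $\inf_x\P_x(X_1\in B_1,\,|Y_1|\le R_0)>0$. Choose $m$ with $mr>R+R_0+1$, and let $T=m(s+1)$. Let $|y|\le R$, and let $y^\perp$ be the component of $y$ orthogonal to $\V$. Then, for every $x\in\ol D$, the $\P_x$-law of $(X_T,y+Y_T)$ dominates $c_2\lambda$. Here $c_2>0$ depends only on $R$, and $\lambda$ is the uniform distribution on $B_2\times(y^\perp+B(y_m,1))$. The two starting points in the theorem have the same $\lambda$.

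It remains to pass to $\Q$. For $|y|\le R$ we have $\E_x|\log G_T|\le C_R$. So for $E\in\FF_T$ and $a>0$,
\[
\Q_{x,y}(E)\ge e^{-a}\big(\P_x(E)-C_R/a\big).
\]
Hence there is $\delta>0$ such that $\P_x(E)\ge c_2/2$ implies $\Q_{x,y}(E)\ge\delta$. For any Borel set $O$, either $O$ or $O^c$ has $\lambda$-measure at least $\frac12$. Thus $Q_T((x,y),O)+Q_T((x',y'),O^c)\ge\delta$. This is the assertion for $t=T$, and the distance is nonincreasing in $t$.
\end{proof}

\begin{theorem}\label{T:unique}
For every $y\in\R^d$, the set $\ol D\times(y+\V)$ is invariant and carries at most one stationary distribution. In particular, if $\V=\R^d$, then $(X,K)$ has at most one stationary distribution.
\end{theorem}

\begin{proof}
The set is invariant because $Y_t\in\V$. We may assume \eqref{e:N}. The difference of two distinct stationary distributions on this set is a positive multiple of $\mu-\mu'$, where $\mu$ and $\mu'$ are mutually singular probability measures. Choose $R$ so that both charge $\ol D\times B(0,R)$. Theorem \ref{T:couple} gives the contradiction
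\[
2=\|(\mu-\mu')Q_T\|_{\TV}\le\iint\|Q_T(z,\cdot)-Q_T(z',\cdot)\|_{\TV}\,\mu(dz)\,\mu'(dz')<2.\qedhere
\]
\end{proof}

\section{Exponential ergodicity}\label{s:exp}

We now prove existence of the stationary distribution, together with a rate of convergence. Recall $\kappa_D$ from \eqref{e:kappa}. It is positive, as one sees by patching the vertical directions of the Lipschitz charts with a partition of unity.

\begin{theorem}\label{T:exp}
Suppose that \eqref{e:cond} holds for a symmetric positive definite matrix $\Gamma$. Then $(X,K)$ has a unique stationary distribution $\pi$, and $\int|y|^2\,d\pi<\infty$. There are $C,\lambda>0$ such that
\begin{equation}\label{e:rate}
|Q_tf(x,y)-\pi(f)|\le C(1+|y|^2)e^{-\lambda t}
\end{equation}
for all $(x,y)\in\ol D\times\R^d$, all $t\ge0$, and all Borel $f$ with $|f(x',y')|\le1+|y'|^2$.
\end{theorem}

\begin{proof}
A large drift $y$ presses $X$ against a part of the boundary where $\n$ points against $y$, and this should reduce $H(y)=y\cdot\Gamma^{-1}y$. We prove this by an exponential estimate for a frozen drift, which we then transfer to $\Q$ by \eqref{e:ent}. Put $\Theta_t=\int_0^t\Gamma^{-1}\bv(X_s)\,dL_s$.

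\step{1} Regard $y$ as a constant vector field. We show that for some $c_1>0$ and all $t\le1$,
\begin{equation}\label{e:frozen}
\int\exp\big(N^y_t-\tfrac12\langle N^y\rangle_t+y\cdot\Theta_t\big)\,d\P\le Ce^{C|y|-c_1t|y|^2}.
\end{equation}
The argument is a time-reversal form of Davies' method of exponential weights \cite{Da}.

Let $\eps=\|\Gamma^{-1}\bv-\n\|_\infty$. By \eqref{e:cond}, there are $\kappa>0$ and a $C^1$ field $F$ with $|F|\le1$ and $F\cdot\n\ge\kappa$ such that
\[
c_1:=\frac12\Big(\frac1{a_+}-\frac{\eps^2}{\kappa^2a_-}\Big)>0 .
\]
Put $F_y=\eps|y|F/\kappa$, so that $y\cdot\Gamma^{-1}\bv\le(y+F_y)\cdot\n$. By the divergence theorem, \eqref{e:R} applies to $y+F_y$ with $\mu=\dv F_y\,dx+(y+F_y)\cdot\n\,dS$. Hence
\[
y\cdot\Theta_t\le-\tfrac12\big(N_t^{y+F_y}+N_t^{y+F_y}\circ r_t\big)+C|y| .
\]
Since $D$ is bounded, \eqref{e:LZ} with $f(x)=y\cdot x/a_+$ gives
\[
0\le-\tfrac12\big(N_t^{Ay/a_+}-N_t^{Ay/a_+}\circ r_t\big)+C|y| .
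\]
Let $F_\pm=\pm(y-Ay/a_+)-F_y$. Adding the two inequalities, we get
\[
N^y_t+y\cdot\Theta_t\le\tfrac12N^{F_+}_t+\tfrac12N^{F_-}_t\circ r_t+C|y| .
\]
Moreover, $|y-Ay/a_+|_*^2\le|y|_*^2-|y|^2/a_+$, and so
\[
\tfrac14\big(|F_+|_*^2+|F_-|_*^2\big)=\tfrac12|y-Ay/a_+|_*^2+\tfrac12|F_y|_*^2\le\tfrac12|y|_*^2-c_1|y|^2 .
\]
Let $G^\pm=\exp(N_t^{F_\pm}-\frac12\langle N^{F_\pm}\rangle_t)$. The integrand in \eqref{e:frozen} is therefore at most
\[
e^{C|y|-c_1t|y|^2}\,(G^+)^{1/2}\,(G^-\circ r_t)^{1/2}.
\]
Both $G^+$ and $G^-\circ r_t$ have $\P$-integral $|D|$. The Cauchy--Schwarz inequality proves \eqref{e:frozen}.

\step{2} Let $t\le t_0$ and $s=t^2$. Below, $C$ does not depend on $t$, while $C_t$ may. Put
\[
\widetilde G=\exp\Big(N^y_t-N^y_s-\tfrac12\big(\langle N^y\rangle_t-\langle N^y\rangle_s\big)\Big),\qquad
\Phi=\widetilde G\,e^{y\cdot(\Theta_t-\Theta_s)} .
\]
The Markov property at time $s$, \eqref{e:hk} and \eqref{e:frozen} give, for every $x\in\ol D$,
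\[
\log\E_x\Phi\le C_t+C|y|-c_1(t-s)|y|^2 .
\]
By Girsanov's theorem and \eqref{e:mom},
\[
\Q_{x,y}[\log(G_t/\widetilde G)]=\frac12\,\Q_{x,y}\Big[\int_0^t|\bb(X_u)+K_u-y\one_{\{u>s\}}|_*^2\,du\Big]\le C(1+t^2|y|^2).
\]
Also $\Q_{x,y}[|y\cdot\Theta_s|]\le C(|y|+t^2|y|^2)$, by \eqref{e:mom} at time $s$. So \eqref{e:ent} yields
\[
\Q_{x,y}[y\cdot\Theta_t]\le-(c_1t-Ct^2)|y|^2+C_t(1+|y|).
\]
Now $H(K_t)\le H(y)+2y\cdot\Theta_t+C(1+|y|+L_t^2)$. Using \eqref{e:mom} again and fixing a small $t=t_1$, we obtain $Q_{t_1}H\le\theta H+C$ for some $\theta\in(0,1)$. By iteration,
\begin{equation}\label{e:lyap}
Q_{kt_1}H\le\theta^kH+C_1,\qquad k\ge1 .
\end{equation}

Suppose that $\xi\ne0$ and $\xi\cdot\bv=0$ a.e. Then $|\xi\cdot K_t|\ge|\xi\cdot y|-Ct$. This contradicts \eqref{e:lyap} if we fix a large $k$ and let $y\to\infty$ along $\xi$. Hence $\V=\R^d$ and \eqref{e:N} holds.

\step{3} We finish with the proof of Harris' theorem due to Hairer and Mattingly \cite{HM}. Apply Theorem \ref{T:couple} with $R$ so large that $H(y)\le8C_1$ implies $|y|\le R$. Increase $T$ so that $T=kt_1$ with $\theta^k\le\frac12$. Let $\beta=\delta/(2C_1)$ and $\|\mu\|_\beta=\int(1+\beta H)\,d|\mu|$. For $z=(x,y)$ and $z'=(x',y')$, put $h=H(y)+H(y')$. By \eqref{e:lyap},
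\[
\|Q_T(z,\cdot)-Q_T(z',\cdot)\|_\beta\le
\begin{cases}2-\delta+\frac12\beta h,&h\le8C_1,\\[2pt]2+\frac34\beta h,&h>8C_1.\end{cases}
\]
In both cases this is at most $\theta'(2+\beta h)$, with $\theta'<1$ depending only on $\delta$. Integrate against the product of the positive and negative parts of $\mu-\mu'$. This shows that $\|(\mu-\mu')Q_T\|_\beta\le\theta'\|\mu-\mu'\|_\beta$ for probability measures of finite norm.

So $Q_T$ has a unique fixed point $\pi$ among such measures. By \eqref{e:mom} and the Markov property, $\|\mu Q_t\|_\beta\le C\|\mu\|_\beta$ for $t\le T$. Hence $\pi Q_t$ is also a fixed point, so $\pi$ is stationary, and \eqref{e:rate} follows. Uniqueness among all probability measures is Theorem \ref{T:unique}.
\end{proof}

\begin{corollary}\label{C:acute}
Let $D$ be a $C^1$ domain and $A=I$. The conclusions of Theorem \ref{T:exp} hold if $\essinf_{\partial D}\n\cdot\Gamma^{-1}\bv>0$ for some symmetric positive definite $\Gamma$. In particular they hold if $\essinf_{\partial D}\bv\cdot\n>0$, or if $\bv=\Lambda\n$ for a real matrix $\Lambda$ whose eigenvalues have positive real parts.
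\end{corollary}

\begin{proof}
The right side of \eqref{e:cond} equals $1$. For small $\alpha>0$,
\[
|\alpha\Gamma^{-1}\bv-\n|^2=1-2\alpha\,\n\cdot\Gamma^{-1}\bv+\alpha^2|\Gamma^{-1}\bv|^2\le1-c\alpha ,
\]
so \eqref{e:cond} holds for $\Gamma/\alpha$. For $\bv=\Lambda\n$, take the positive definite solution $\Gamma^{-1}$ of Lyapunov's equation $\Gamma^{-1}\Lambda+\Lambda^T\Gamma^{-1}=I$.
\end{proof}

\begin{remark}\label{R:sharp}
In the setting of Corollary \ref{C:acute}, equality cannot be allowed in \eqref{e:cond}. Take $\bw=0$ and $\bv=\n-\mathbf e$, where $\mathbf e$ is a fixed unit vector. Then $\|\bv-\n\|_\infty=1$ and $\bv\cdot\n\ge0$. The process $\mathbf e\cdot K$ is nonincreasing. From every starting point it decreases with positive probability, because $\Q_{x,y}$ and $\P_x$ are equivalent on $\FF_1$. So there is no stationary distribution.
\end{remark}

\section{Product form}\label{s:prod}

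This section identifies all stationary distributions under which $X$ and $K$ are independent. The answer is suggested by the separation of variables in \cite[Section 4]{BBCH}. We assume no regularity and no moments for the two factors.

\begin{theorem}\label{T:prod}
A product probability measure $\pi$ on $\ol D\times\R^d$ is stationary if and only if $\pi=\varphi(x)\,dx\otimes\mathcal N(m,\frac12\Gamma)$, where $m\in\R^d$, $\Gamma$ is symmetric and nonnegative definite, and $\varphi\in W^{1,2}(D)$ is a probability density, with
\begin{gather}
\EE(\varphi,f)=\int_D\varphi\,(\bb+m)\cdot\nabla f\,dx\quad\text{for all }f\in W^{1,2}(D),\label{e:P1}\\
\bv=\Gamma\n\ \text{ a.e.\ on }\partial D,\qquad\varphi\,\bw=\tfrac12\Gamma\nabla\varphi\ \text{ a.e.\ on }D.\label{e:P2}
\end{gather}
\end{theorem}

Equation \eqref{e:P1} is the stationary equation for the reflecting diffusion in which $K$ is replaced by its mean $m$. We first record a consequence of it.

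\begin{lemma}\label{L:log}
Let $\varphi\in W^{1,2}(D)$ be a probability density satisfying \eqref{e:P1}. Then $h=\log\varphi$ belongs to $W^{1,2}(D)$, and $\varphi>0$ a.e.\ on $\partial D$. The field $J=\bb+m-\frac12A\nabla h$ satisfies
\[
\int_DJ\cdot\nabla g\,dx=\int_Dg\,J\cdot\nabla h\,dx\qquad\text{for all Lipschitz }g .
\]
\end{lemma}

\begin{proof}
Let $h_\eps=\log(\varphi+\eps)$ for $0<\eps\le1$. Taking $f=1/(\varphi+\eps)$ in \eqref{e:P1} gives $\|\nabla h_\eps\|_2^2\le C\|\nabla h_\eps\|_2$. The functions $h_\eps$ are uniformly bounded on a fixed set of positive measure. By the Poincar\'e inequality they are bounded in $W^{1,2}(D)$, and so their traces are bounded in $L^2(\partial D)$. The first two claims follow as $\eps\to0$. Now \eqref{e:P1} reads $\int\varphi J\cdot\nabla f=0$. Take $f=g/(\varphi+\eps)$ and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prod}]
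Step 1 proves sufficiency, and Steps 2--4 prove necessity.

\step{1} Assume \eqref{e:P1} and \eqref{e:P2}. Replacing $K$ by $K-m$ and $\bb$ by $\bb+m$, we may take $m=0$. Then $K$ stays in the range of $\Gamma$. On this subspace let $H(y)=y\cdot\Gamma^{-1}y$, so that the Gaussian factor is $ce^{-H(y)}dy$. Fix $t$ and put $\ol\P=\P\otimes dy$. The map $\mathbf r(\omega,y)=(r_t\omega,-y-Y_t(\omega))$ preserves $\ol\P$ on $\FF_t$, and $K_s\circ\mathbf r=-K_{t-s}$.

Let $N_s=\int_0^sA^{-1}(X_u)\,dM_u$. With $h$ and $J$ as in Lemma \ref{L:log}, define
\[
\log\Psi^\pm=h(X_0)-H(K_0)+\tfrac12M^h_t\pm N^J_t+\int_0^tK_s\cdot dN_s-\frac12\int_0^t\big|\tfrac12A\nabla h\pm J+K_s\big|_*^2\,ds,
\]
where the fields are evaluated at $X_s$. Then $d\Q_\pi=c\Psi^+d\ol\P$ on $\FF_t$. We claim that
\begin{equation}\label{e:rev}
\Psi^+\circ\mathbf r=\Psi^- .
\end{equation}
By \eqref{e:LZ}, the sum $h(X_0)+\frac12M^h_t$ is invariant under $\mathbf r$. By Lemma \ref{L:log} and \eqref{e:R},
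\[
N^J_t\circ\mathbf r=-N^J_t+\int_0^tJ\cdot\nabla h\,ds .
\]
For constant fields, \eqref{e:R} gives $N_s\circ r_t=-(N_t-N_{t-s})-2\int_{t-s}^t\n\,dL$. Since $K$ is continuous and of finite variation, integrals of $K$ against $N$ are pathwise limits of Riemann sums. Hence
\[
\Big(\int_0^tK_s\cdot dN_s\Big)\circ\mathbf r=\int_0^tK_s\cdot dN_s+2\int_0^tK_s\cdot\n\,dL_s .
\]
By \eqref{e:P2},
\[
H(K_0)\circ\mathbf r=H(K_t)=H(K_0)+2\int_0^tK_s\cdot\n\,dL_s+\int_0^tK_s\cdot\nabla h\,ds .
\]
Finally, $\mathbf r$ changes the sign of $K$ in the last term of $\log\Psi^+$, and
\[
\tfrac12\big|\tfrac12A\nabla h+J-K\big|_*^2=\tfrac12\big|\tfrac12A\nabla h-J+K\big|_*^2+(J-K)\cdot\nabla h .
\]
The extra terms in these four formulas cancel, which proves \eqref{e:rev}.

As a process in $t$, $\Psi^-$ is $\varphi(X_0)e^{-H(K_0)}$ times an exponential local martingale. So for $f\ge0$,
\[
\Q_\pi[f(X_t,K_t)]=c\int f(X_0,-K_0)\,\Psi^-\,d\ol\P\le\pi(f).
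\]
Both $\pi Q_t$ and $\pi$ are probability measures, so they are equal.

\step{2} Now let $\pi=\pi_1\otimes\gamma$ be stationary. We first show that $\pi_1$ has a density $\varphi\in L^2(D)$. Choose $R$ with $\gamma(|y|\le R)>0$. For $|y|\le R+1$, $s\le t_0$, $f\ge0$ and $E\in\FF_s$, H\"older's inequality, \eqref{e:hk} and \eqref{e:mom} give
\[
\Q_{x,y}[f(X_s)\one_E]\le Cs^{-d/4}\|f\|_2\,\P_x(E)^{1/4}.
\]
This is at most $C\|f\|_2$ if $s=t_0$. It is also at most $C\|f\|_2$ if $E=\{|Y_s|\ge1\}$, since then $\P_x(E)\le Ce^{-c/s}$ by \eqref{e:L}.

Let $\tau=\inf\{s\ge0:|K_s|\le R+1\}$. On $\{|K_{t_0}|\le R\}$, either $\tau=0$, or $\tau<t_0$ and $|K_{t_0}-K_\tau|\ge1$. The strong Markov property at $\tau$ yields
\[
\gamma(|y|\le R)\,\pi_1(f)=\Q_\pi\big[f(X_{t_0})\one_{\{|K_{t_0}|\le R\}}\big]\le C\|f\|_2 ,
\]
as claimed.

Define $\pi_\partial(F)=t_0^{-1}\Q_\pi\big[\int_0^{t_0}F(X_s,K_s)\,dL_s\big]$. This measure is finite on bounded sets, by \eqref{e:mom} and the strong Markov property at the first entrance of $K$ into a closed ball.

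Let $f\in W^{1,2}(D)$ be bounded and satisfy the hypothesis of \eqref{e:F} with bounded $f_1$ and $f_2$. Let $\psi\in C_c^\infty(\R^d)$. Since $\Q_\pi\ll\P\otimes\gamma$ on $\FF_{t_0}$, we can expand $f(X_t)\psi(K_t)$ by \eqref{e:F} and Girsanov's theorem. The finite variation part has integrable total variation, because $\varphi,|\nabla f|\in L^2(D)$. So the local martingale part is a martingale, and stationarity gives
\begin{multline}\label{e:bar}
\gamma(\psi)\int_D(f_1+\bb\cdot\nabla f)\varphi\,dx+\gamma(y\psi)\cdot\int_D\varphi\nabla f\,dx\\
+\gamma(\nabla\psi)\cdot\int_Df\varphi\,\bw\,dx+\pi_\partial\big(f_2\psi+f\,\bv\cdot\nabla\psi\big)=0 .
\end{multline}

\step{3} We prove \eqref{e:P1} and identify $\pi_\partial$. For a bounded Borel function $k$ on $\partial D$ and $\alpha\ge1$, let $f^\alpha(x)=\E_x\int_0^\infty e^{-\alpha t}k(X_t)\,dL_t$. This is the $\alpha$-potential of $\frac12k\,dS$, so
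\begin{equation}\label{e:pot}
\EE_\alpha(f^\alpha,g)=\frac12\int_{\partial D}kg\,dS,\qquad g\in W^{1,2}(D).
\end{equation}
We have $\|f^\alpha\|_\infty\le C\alpha^{-1/2}$, and hence $\EE(f^\alpha,f^\alpha)\to0$ as $\alpha\to\infty$. Apply \eqref{e:bar} with $f=f^\alpha$, $f_1=\alpha f^\alpha$ and $f_2=-k$, and let $\alpha\to\infty$. We obtain
\begin{equation}\label{e:bdry}
\pi_\partial(k\psi)=q(k)\,\gamma(\psi),\qquad\text{where }q(k)=\lim_{\alpha\to\infty}\alpha\int_Df^\alpha\varphi\,dx .
\end{equation}

The distributions $\gamma,\partial_1\gamma,\dots,\partial_d\gamma$ are linearly independent, as their Fourier transforms near the origin show. So the map $\psi\mapsto(\gamma(\psi),\gamma(\nabla\psi))$ is onto $\R^{d+1}$. Choose $\psi_0$ with $\gamma(\psi_0)=1$ and $\gamma(\nabla\psi_0)=0$, and put $m=\gamma(y\psi_0)$.

Let $\LL$ be the $L^2$ generator of $\EE$, and let $\mathcal C=(1-\LL)^{-1}L^\infty(D)$. This is a core for $\LL$, and its elements satisfy \eqref{e:bar} with $f_1=\LL f$ and $f_2=0$. Taking $\psi=\psi_0$ and using \eqref{e:bdry}, we get
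\[
-\int_D\varphi\,\LL f\,dx=\int_D\varphi\,(\bb+m)\cdot\nabla f\,dx
\]
for $f\in\mathcal C$, and hence on the whole domain of $\LL$. The right side is bounded by $C\EE(f,f)^{1/2}$. By the spectral theorem, $\varphi$ lies in the domain of $(-\LL)^{1/2}$, which is $W^{1,2}(D)$. Then \eqref{e:P1} follows by density. Taking $g=\varphi$ in \eqref{e:pot} now gives $q(k)=\frac12\int_{\partial D}k\varphi\,dS$.

\step{4} By Step 3, for $f\in\mathcal C$ equation \eqref{e:bar} becomes
\begin{equation}\label{e:sep}
\gamma((y-m)\psi)\cdot\int_D\varphi\nabla f\,dx+\gamma(\nabla\psi)\cdot\nu(\varphi f)=0 .
\end{equation}
By density and the trace theorem, this holds for all $f\in W^{1,2}(D)$. Let $\Gamma_{ij}=-2\nu_i(\varphi x_j)$. Taking $f(x)=x_j$, we obtain Stein's identity for the Gaussian distribution,
\[
\gamma((y-m)\psi)=\tfrac12\Gamma^T\gamma(\nabla\psi).
\]
It extends to Schwartz functions $\psi$. So $u(\xi)=\int e^{i\xi\cdot(y-m)}\gamma(dy)$ satisfies $\nabla u=-\frac12u\,\Gamma^T\xi$ in the sense of distributions. As $u$ is continuous, it is $C^1$, and integration along rays gives $u(\xi)=e^{-\xi\cdot\Gamma\xi/4}$. Differentiating this formula shows that $\Gamma$ is symmetric. Since $|u|\le1$, $\Gamma$ is nonnegative definite, and $\gamma=\mathcal N(m,\frac12\Gamma)$.

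Substitute Stein's identity in \eqref{e:sep}, and recall that $\gamma(\nabla\psi)$ ranges over $\R^d$. For all smooth $f$ we get
\[
\nu(\varphi f)=-\frac12\Gamma\int_D\varphi\nabla f\,dx=\frac12\Gamma\int_Df\,\nabla\varphi\,dx+\frac12\Gamma\int_{\partial D}f\varphi\,\n\,dS .
\]
Compare the interior parts and the boundary parts. Since $\varphi>0$ a.e.\ on $\partial D$ by Lemma \ref{L:log}, this gives \eqref{e:P2}.
\end{proof}

We can now return to the weighted diffusions of \cite{BBCH}.

\begin{theorem}\label{T:main}
Let $\rho$ be a positive Lipschitz function on $\ol D$, let $\Gamma$ be symmetric and positive definite, and let $\bb=\frac12A\nabla\log\rho$ and $\bv=\Gamma\n$. For every bounded $\bw$ there is a unique stationary distribution $\pi$, and \eqref{e:rate} holds. Moreover:
\begin{enumerate}
\item[(i)] If $\bw=\frac12\Gamma\nabla\log\rho$, then $\pi(dx,dy)=c\,\rho(x)e^{-y\cdot\Gamma^{-1}y}\,dx\,dy$.
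\item[(ii)] If $\bw=0$, then $\pi$ is a product measure if and only if there is $m\in\R^d$ with $\int_D(\bb+m)\cdot\nabla f\,dx=0$ for all $f\in W^{1,2}(D)$. In that case $\pi(dx,dy)=c\,e^{-(y-m)\cdot\Gamma^{-1}(y-m)}\,dx\,dy$.
\item[(iii)] Whenever $\pi$ is a product measure, there are $C,\lambda>0$ such that
\[
\|Q_tf-\pi(f)\|_{L^2(\pi)}\le Ce^{-\lambda t}\|f\|_{L^2(\pi)},\qquad f\in L^2(\pi),\ t\ge0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{T:exp}. For (i), apply Theorem \ref{T:prod} with $m=0$ and $\varphi=c\rho$. For (ii), note that $\bv$ determines the matrix in \eqref{e:P2}, because the values of $\n$ span $\R^d$. So \eqref{e:P2} forces $\varphi$ to be constant, and \eqref{e:P1} becomes the stated condition.

For (iii), shift $K$ and $\bb$ so that $m=0$, as in Step 1 above. Since $\nabla h=2\Gamma^{-1}\bw$ is bounded, so is $\bb^*=\frac12A\nabla h-J$. Let $Q^*_t$ be the kernel with $\bb^*$ in place of $\bb$, and let $\iota(x,y)=(x,-y)$. Then \eqref{e:rev} says that
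\[
\int f\,Q_tg\,d\pi=\int(g\circ\iota)\,Q^*_t(f\circ\iota)\,d\pi .
\]
In particular $\pi$ is stationary for $Q^*_t$, which also satisfies Theorem \ref{T:exp}.

Let $V(x,y)=1+|y|^2$ and $\Delta(dz,dz')=\pi(dz)\big(Q_t(z,dz')-\pi(dz')\big)$. By \eqref{e:rate} for $Q_t$,
\[
\int_{z'}V(z')\,|\Delta|(dz,dz')\le Ce^{-\lambda t}V(z)\,\pi(dz).
\]
By \eqref{e:rate} for $Q_t^*$, the same bound holds with $z$ and $z'$ exchanged. The Cauchy--Schwarz inequality, as in Schur's test, gives
\begin{align*}
\Big|\int g(z)f(z')\,d\Delta\Big|^2&\le\int g(z)^2\frac{V(z')}{V(z)}\,d|\Delta|\ \int f(z')^2\frac{V(z)}{V(z')}\,d|\Delta|\\
&\le C^2e^{-2\lambda t}\|g\|_{L^2(\pi)}^2\|f\|_{L^2(\pi)}^2 .\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{R:rho}
Theorems 5.2 and 6.2 in the arXiv version of \cite{BBCH} state the formula in (i) for $\bw=0$ and every $\rho$. By (ii), that statement is correct only for constant $\rho$. For a direct check, take $A=I$ and $\rho(x)=e^{2x_1}$. Then $\bb$ is constant and can be absorbed into $K$, so the stationary law of $X$ is uniform. The missing term $\bw$ appears when Theorem 4.3 of that paper is applied to the full potential $V_n-\log\rho$ used in its Section 5. The abstract of the journal version announces only the uniform case. We have not compared the rest of the two texts.
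\end{remark}

\end{document}
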